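\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\La}{L_n^{(\alpha)}(x)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Generalized Laguerre Polynomials]
{On the Irreducibility and Galois Group of Generalized Laguerre
Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using one Newton polygon computation and the three-term recurrence, we
give a short elementary proof of Hajir's theorem: if
$\alpha\in\Q-\Z_{<0}$ is fixed and $n$ is large, then the generalized
Laguerre polynomial $\La$ has Galois group $A_n$ or $S_n$. The
irreducibility theorem of Filaseta and Lam, which the original proof
quotes, is proved along the way. Neither Thue equations nor primes in
arithmetic progressions are needed.
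\end{abstract}

\maketitle

\section{Introduction}

A standard way to show that a rational polynomial of degree $n$ has
Galois group $A_n$ or $S_n$ is to prove that it is irreducible, and
then to find a prime between $n/2$ and $n-2$ which divides the order
of the group. For an explicit family of polynomials, both steps are
usually carried out with Newton polygons at specially chosen primes.
Much of the effort then goes into proving that such primes exist.

This note has two aims. The first is to record a criterion (Theorem
\ref{crit}) in which the same kind of edge of a Newton polygon serves
for both steps. The second is to apply it to the generalized Laguerre
polynomials
$$
\La=\sum_{j=0}^n\binom{n+\alpha}{n-j}\frac{(-x)^j}{j!}.
$$
For these, no special primes have to be found: the required edge is
present at \emph{every} prime between a constant multiple of $\sqrt n$
and $n$.

Schur \cite{sch30,sch31} determined the Galois groups for
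$\alpha=0,1$. He also computed the discriminant of the monic
polynomial $(-1)^nn!\,\La$, which is
$\Delta_n^{(\alpha)}=\prod_{j=2}^n j^j(\alpha+j)^{j-1}$. For any fixed
$\alpha\in\Q-\Z_{<0}$, Filaseta and Lam \cite{fl} proved
irreducibility for large $n$, and Hajir \cite{hajir} used their result
to find the Galois group. Results covering all $n$ are known for
particular $\alpha$; see for instance Laishram \cite{laishram}. We
give a new proof of the theorems of Filaseta--Lam and Hajir together.

\begin{theorem}[Filaseta--Lam, Hajir]\label{mt}
Let $\alpha\in\Q-\Z_{<0}$. For every sufficiently large $n$, the
polynomial $\La$ is irreducible over $\Q$. Its Galois group is then
$A_n$ when $\Delta_n^{(\alpha)}$ is the square of a rational number,
and $S_n$ when it is not.
\end{theorem}

The proof of irreducibility is as follows. Suppose there is an
irreducible factor of degree $k\le n/2$. The criterion shows that all
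prime factors of $\binom nk$ are $O(\sqrt n)$, which forces
$k=O(\sqrt n/\log n)$. But the three-term recurrence shows that every
root has degree at least a constant times $\sqrt n$.

\medskip
\noindent{\bf Remarks.} 1. The argument of \cite{fl} treats several
ranges of $k$ separately. It uses primes of a given residue class in
short intervals when $k$ is large, and the finiteness theorem for Thue
equations when $k$ is bounded. The argument of \cite{hajir} quotes
\cite{fl} and then appeals again to primes in a residue class. Here
the only facts needed about the distribution of primes are the
elementary estimates
\begin{equation}\label{primes}
\pi(x)\ll\frac{x}{\log x},\qquad
\sum_{p\le x}\frac{\log p}{p}=\log x+O(1)\qquad(x\ge2)
\end{equation}
of Chebyshev and Mertens \cite[Theorems 7 and 425]{hw}, and Bertrand's
postulate \cite{cheb} in the form that $(n/2,n-2)$ contains a prime
for every integer $n\ge8$.

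\noindent 2. All implied constants in \eqref{primes} and in Sections 2
and 3 are absolute and effective. Thus the proof is effective, as the
earlier ones are. If $\alpha=\lambda/\mu$ in lowest terms with
$\mu\ge1$, it gives the conclusion for
$n\ge\exp\bigl(C(|\lambda|+\mu)^2\bigr)$, with $C$ absolute.

\noindent 3. Several ingredients are borrowed. The passage from a
slope $-1/p$ to the alternating group is that of Coleman
\cite{coleman} and Hajir \cite{hajir}. Bounding a binomial coefficient
through its prime powers is the method of Erd\H os \cite{erdos}. Step
2 in the proof of Lemma \ref{degree} is the slope estimate which goes
back to Schur and underlies \cite{fl}. The rest of that proof adapts
the Pad\'e approximation argument for Euler's series $\sum j!\,z^j$,
for which see Matala-aho and Zudilin \cite{mz}. The closest
irreducibility arguments we know are those of Deng \cite{deng} for
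Legendre polynomials and Nguyen-Dang \cite{nd} for Jacobi polynomials.
They too evaluate an identity for the associated polynomial at a root,
and they compare real and $p$-adic sizes, in their case for the
resultant of two hypothetical factors. No theorem from any of these
papers is assumed below.

\section{A criterion for factor degrees and large Galois group}

\subsection{Newton Polygons}

Let $p$ be a prime, and extend the valuation $\ord_p$ to
$\overline{\Q}_p$, with $\ord_p(p)=1$. If $f=\sum a_jx^j\in\Q[x]$ and
$f(0)\ne0$, we write $NP_p(f)$ for the lower convex hull of the points
$(j,\ord_p(a_j))$ with $a_j\neq0$. The \emph{length} of an edge is the
length of its projection on the horizontal axis. We need one standard
fact; see \cite[\S6.4]{gouvea}.

\begin{theorem}\label{NP}
The number of roots of $f$ in $\overline{\Q}_p$ of valuation $\rho$,
counted with multiplicity, is the length of the edge of $NP_p(f)$ of
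slope $-\rho$. It is zero if there is no such edge.
\end{theorem}

\subsection{Edges of slope $-1/p$}

An edge joins two lattice points. If its slope is $-1/p$, its length
is therefore a multiple of $p$, and so is at most
$p\lfloor(\deg f)/p\rfloor$. Our criterion concerns the case of
equality.

\begin{theorem}\label{crit}
Let $f\in\Q[x]$ have degree $n$, with $f(0)\neq0$, and let $p$ be a
prime with $\sqrt n<p\le n$. Suppose that $NP_p(f)$ has an edge of
slope $-1/p$ and length $p\lfloor n/p\rfloor$.
\begin{enumerate}
\item[i)] If $f$ has a factor of degree $k$ in $\Q[x]$, then
$p\nmid\binom nk$.
\item[ii)] If $f$ is irreducible and $n/2<p<n-2$, then its Galois
group contains $A_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
i) By Theorem \ref{NP}, $f$ has $p\lfloor n/p\rfloor$ roots of
valuation $1/p$. The factor has at most $p\lfloor k/p\rfloor$ such
roots, and its cofactor has at most $p\lfloor(n-k)/p\rfloor$. Since
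$p^2>n$, this gives
$$
\ord_p\binom nk=\Bigl\lfloor\frac np\Bigr\rfloor
-\Bigl\lfloor\frac kp\Bigr\rfloor
-\Bigl\lfloor\frac{n-k}p\Bigr\rfloor\le0 .
$$

ii) A root of valuation $1/p$ generates an extension of $\Q_p$ whose
ramification index, and hence degree, is divisible by $p$. So $p$
divides the order of the Galois group of $f$ over $\Q_p$, which is a
subgroup of the Galois group $G$ over $\Q$. As $p>n/2$, an element of
order $p$ is a $p$-cycle. The transitive group $G$ is then primitive:
a nontrivial block system would have fewer than $p$ blocks, each with
fewer than $p$ points, and no $p$-cycle preserves such a system. By
Jordan's theorem \cite[Theorem 13.9]{wielandt}, a primitive subgroup
of $S_n$ containing a cycle of prime length $p\le n-3$ contains $A_n$.
\end{proof}

\section{Proof of Theorem \ref{mt}}

Let $\alpha=\lambda/\mu$ with $\lambda,\mu$ coprime integers and
$\mu\ge1$. Put
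$$
H=|\lambda|+\mu,\qquad u_j=\lambda+j\mu .
$$
Since $\alpha\notin\Z_{<0}$, the numbers $u_1,u_2,\ldots$ are distinct
nonzero integers, and $|u_j|\le Hj$ for $j\ge1$. If $p\nmid\mu$, the
indices $j$ with $p\mid u_j$ form one residue class modulo $p$. We
replace $\La$ by the monic polynomial
\begin{equation}\label{f}
f_n(x)=\mu^nn!\,L_n^{(\alpha)}(-x/\mu)
=\sum_{j=0}^n\binom nj u_{j+1}\cdots u_n\,x^j\in\Z[x],
\end{equation}
whose roots differ from those of $\La$ by the rational factor $-\mu$.

\begin{lemma}\label{edge}
For every prime $p$ with $\sqrt{Hn}<p\le n$, the polygon $NP_p(f_n)$
has an edge of slope $-1/p$ and length $p\lfloor n/p\rfloor$.
\end{lemma}

\begin{proof}
We have $p^2>Hn\ge Hp$, so $p>H$ and $p\nmid\mu$. Define
$s,t\in\{0,\ldots,p-1\}$ by $p\mid n-s$ and $p\mid u_{n-t}$, and let
$r=\min(s,t)$. The coefficient of $x^{n-i}$ in $f_n$ is
$$
b_i=\frac{n(n-1)\cdots(n-i+1)\cdot u_nu_{n-1}\cdots u_{n-i+1}}
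{1\cdot2\cdots i}.
$$
None of the factors shown is divisible by $p^2$. Write $i=qp+e$ with
$0\le e<p$. Counting the multiples of $p$ in the three products gives
$$
\ord_p(b_i)=q+[e>s]+[e>t],
$$
where a bracket is $1$ if its inequality holds and $0$ otherwise.
Thus $\ord_p(b_i)=q$ if $e\le r$, and $\ord_p(b_i)\ge q+1$ if $e>r$.
It follows that $\ord_p(b_i)\ge(i-r)/p$, with equality exactly when
$e=r$. Since $r\le s$, the indices $0\le i\le n$ with $e=r$ are
$r,\,r+p,\,\ldots,\,r+p\lfloor n/p\rfloor$. They give the required
edge.
\end{proof}

\begin{lemma}\label{degree}
Let $n\ge2$. If a root $\theta$ of $f_n$ has degree $k$ over $\Q$,
then $k\gg\sqrt{n/H^3}$.
\end{lemma}

\begin{proof}
We construct a nonzero algebraic integer $g_n(\theta)$ and compare its
size with its divisibility by the primes $p>2Hk$.

\smallskip
\emph{Step 1: the auxiliary number.} The three-term recurrence for
Laguerre polynomials \cite[(5.1.10)]{szego}, which is a polynomial
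identity in $x$ and $\alpha$, reads in our normalization
\begin{equation}\label{rec}
f_{m+1}=(x+u_{2m+1})f_m-m\mu u_mf_{m-1}\qquad(m\ge1),
\end{equation}
with $f_0=1$ and $f_1=x+u_1$. Let $g_m\in\Z[x]$ satisfy the same
recurrence with $g_0=0$ and $g_1=1$. By induction,
$f_mg_{m+1}-f_{m+1}g_m=\mu^mm!\,u_1\cdots u_m$. In particular,
\begin{equation}\label{cas}
-f_{n+1}(\theta)\,g_n(\theta)=\mu^nn!\,u_1\cdots u_n\ne0 .
\end{equation}

Let $T$ be the tridiagonal matrix with diagonal
$u_1,u_3,\ldots,u_{2n-1}$, superdiagonal $\mu,2\mu,\ldots,(n-1)\mu$
and subdiagonal $u_1,u_2,\ldots,u_{n-1}$. By the recurrence,
$f_n=\det(xI+T)$, and $g_n$ is the same determinant with the first row
and column removed. The absolute values in each row of $T$ sum to at
most $4Hn$, so all complex roots of $f_n$ and $g_n$ have modulus at
most $4Hn$. As $g_n$ is monic of degree $n-1$, every conjugate of
$g_n(\theta)$ has modulus at most $(8Hn)^n$.

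\smallskip
In the next two steps, $p$ is a prime greater than $2Hk$, so that
$p\nmid\mu$, and $v$ is any extension of $\ord_p$ to $\Q(\theta)$.

\smallskip
\emph{Step 2: $v(\theta)=0$.} Otherwise $v(\theta)\ge1/k$, because
$\theta$ is an algebraic integer of degree $k$. For $j\ge1$, the
integers $u_1,\ldots,u_j$ are distinct, nonzero and lie in $[-Hj,Hj]$,
so their product divides $((Hj)!)^2$. Hence
$$
v(u_1\cdots u_j)<\frac{2Hj}{p-1}\le\frac jk\le v(\theta^j).
$$
But dividing $f_n(\theta)=0$ by $u_1\cdots u_n$ gives
$$
-1=\sum_{j=1}^n\binom nj\frac{\theta^j}{u_1\cdots u_j},
$$
and every term on the right has positive valuation. This is a
contradiction.

\smallskip
\emph{Step 3: $v(f_{n+1}(\theta))=0$.} Otherwise \eqref{rec} and
$f_n(\theta)=0$ give $v(f_m(\theta))>0$ for all $m\ge n$. Take such an
$m$ divisible by $p$. For $1\le i\le m$, the coefficient
$\binom mi u_m\cdots u_{m-i+1}$ of $x^{m-i}$ in $f_m$ is a multiple of
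$p$: if $i<p$ then $p\mid\binom mi$, and if $i\ge p$ then $p$ divides
one of the $u$'s. So $f_m\equiv x^m\pmod p$, and $v(f_m(\theta))=0$ by
Step 2. This is again a contradiction.

\smallskip
\emph{Step 4: the comparison.} Each of $n!$ and $u_1\cdots u_n$ has at
least $\lfloor n/p\rfloor$ factors divisible by $p$. By \eqref{cas}
and Step 3, $v(g_n(\theta))\ge2\lfloor n/p\rfloor$ for all $p$ and $v$
as above. Therefore $g_n(\theta)/M$ is a nonzero algebraic integer,
where
$$
M=\prod_{2Hk<p\le n}p^{2\lfloor n/p\rfloor}.
$$
One of its conjugates has modulus at least $1$, so $M\le(8Hn)^n$ by
Step 1. Using $\lfloor n/p\rfloor>n/p-1$ and \eqref{primes}, we get
$$
\log(8Hn)\ge\frac{\log M}{n}
\ge2\sum_{2Hk<p\le n}\frac{\log p}{p}-\frac{2\pi(n)\log n}{n}
\ge2\log\frac{n}{2Hk}-O(1).
$$
(If $2Hk>n$, the sum is empty and the last logarithm is negative.)
Exponentiating gives $k^2\gg n/H^3$.
\end{proof}

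It remains to put the two lemmas together.

\begin{proof}[Proof of Theorem \ref{mt}]
Let $n\ge\exp(CH^2)$, where $C$ is a sufficiently large absolute
constant. In particular, $n\ge8H$.

Suppose that $f_n$ has an irreducible factor of degree $k$ with
$1\le k\le n/2$. By Lemma \ref{edge} and Theorem \ref{crit}~i), all
prime factors of $\binom nk$ are at most $\sqrt{Hn}$. Every prime
power dividing $\binom nk$ is at most $n$, since in Legendre's formula
$$
\ord_p\binom nk=\sum_{a\ge1}\Bigl(\Bigl\lfloor\frac n{p^a}\Bigr\rfloor
-\Bigl\lfloor\frac k{p^a}\Bigr\rfloor
-\Bigl\lfloor\frac{n-k}{p^a}\Bigr\rfloor\Bigr)
$$
each term is at most $1$ and those with $p^a>n$ vanish. Hence, by
\eqref{primes},
$$
\log\binom nk\le\pi(\sqrt{Hn})\log n\ll\sqrt{Hn}.
$$
On the other hand, let $m=\min(k,\lfloor\sqrt n\rfloor)$. Then
$\binom nk\ge\binom nm\ge(n/m)^m\ge n^{m/2}$, and
$m\gg\sqrt{n/H^3}$ by Lemma \ref{degree}. Thus
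$$
\log\binom nk\gg\sqrt{n/H^3}\,\log n .
$$
The two bounds give $\log n\ll H^2$, which is false for $C$ large
enough. So $f_n$ is irreducible.

By Bertrand's postulate there is a prime $p$ with $n/2<p<n-2$. It
exceeds $\sqrt{Hn}$ because $n\ge8H$. Lemma \ref{edge} and Theorem
\ref{crit}~ii) now show that the Galois group of $f_n$, and hence of
$\La$, contains $A_n$. It is contained in $A_n$ exactly when the
discriminant $\Delta_n^{(\alpha)}$ is a square.
\end{proof}

\noindent{\bf Remark.} Filaseta and Lam also prove irreducibility
after the coefficients of $x,\ldots,x^{n-1}$ in $\La$ are multiplied
by arbitrary integers. That extension is not part of Theorem \ref{mt},
and the present method does not give it. The proof above is short
because it uses the exact coefficients \eqref{f} and the recurrence
\eqref{rec}.

\end{document}
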